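# Prediction in functional linear regression without eigengaps: the full smoothness range, exact minimax risk, and adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Hall (2006) found the minimax rate for prediction at a fixed curve in functional linear regression. They assumed well-separated covariance eigenvalues of order $j^{-\alpha}$, slope coefficients of order $j^{-\beta}$ with $\beta\ge\alpha+2$, and moments of all orders. We prove their rate for every $\beta>1/2$, with no eigenvalue separation, one fourth-moment condition on the regressor, and finite error variance. We then determine the minimax risk up to a factor $1+o(1)$ and show that not knowing the covariance costs nothing asymptotically. Finally, we construct an estimator that adapts to all the smoothness exponents. It loses nothing in the parametric and critical regimes, and only an unavoidable logarithm in the remaining regime.

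## 1. Setting and previous results

Let $H$ be a real separable Hilbert space. We observe $n$ independent copies of $(X,Y)$, where
$$Y=a+\langle b,X\rangle+\varepsilon,\qquad E(\varepsilon\mid X)=0,\qquad E(\varepsilon^2\mid X)\le\sigma^2. \tag{1}$$
Assume $E\|X\|^2<\infty$, and put $Z=X-EX$ and $K=E(Z\otimes Z)$. Let $(\phi_j)$ be an orthonormal eigenbasis of $K$, with eigenvalues $\theta_j>0$. Ties are allowed. Our only further moment assumption is
$$E\big(\|Z\|^2\langle Z,u\rangle^2\big)\le M\langle u,Ku\rangle\qquad\text{for all }u\in H. \tag{M}$$
This condition is familiar from stochastic approximation [1]. It holds if $\|Z\|^2\le M$. It also holds, with $M=\kappa\operatorname{tr}K$, if $E\langle Z,u\rangle^4\le\kappa\langle u,Ku\rangle^2$ for all $u$. In particular, it follows from the fourth-order part of Cai and Hall's condition (4.3).

The target is $T=\ell(b)$, where $\ell$ is a known linear functional. Write $b_j=\langle b,\phi_j\rangle$ and $x_j=\ell(\phi_j)$. Prediction at $x\in H$ is the case $\ell=\langle x,\cdot\rangle$.

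We also allow unbounded functionals, such as point evaluation. In that case we require that:

- the domain of $\ell$ contains the $\phi_j$, the slopes under consideration, and almost surely $Z$;
- $\ell(b)=\sum_jx_jb_j$, and $\ell(Z)=\sum_jx_j\langle Z,\phi_j\rangle$ in mean square.

A *design* consists of the law of $X$, the basis $(\phi_j)$ and the functional $\ell$. Let $\mathcal D$ be the class of designs satisfying (M) and
$$C_0^{-1}j^{-\alpha}\le\theta_j\le C_0j^{-\alpha},\qquad |x_j|\le C_0j^{-\gamma}.$$
A design is *nondegenerate* if also $|x_j|\ge C_0^{-1}j^{-\gamma}$. The slope class is $\mathcal B_\beta=\{b:|b_j|\le Rj^{-\beta}\text{ for all }j\}$. We assume throughout that
$$\alpha>1,\qquad\beta>\tfrac12,\qquad\beta+\gamma>1,\qquad\alpha+2\gamma>1. \tag{2}$$
These are exactly the conditions under which $\sum\theta_j$, $\sum b_j^2$, $\sum|x_jb_j|$ and $\sum\theta_jx_j^2$ converge throughout the class. For $\gamma>1/2$ the last two are automatic.

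Define
$$\rho(\beta)=\frac{2(\beta+\gamma-1)}{\alpha+2\beta-1},\qquad
\tau_n=\begin{cases}n^{-1},&2\gamma>\alpha+1\quad\text{(regime I)},\\ n^{-1}\log n,&2\gamma=\alpha+1\quad\text{(regime II)},\\ n^{-\rho(\beta)},&2\gamma<\alpha+1\quad\text{(regime III)}.\end{cases}$$

### Previous results

**Cai and Hall [5]** proved that principal component regression has mean squared error $O(\tau_n)$. They assumed $\beta\ge\alpha+2$, $\gamma>1/2$, the spacing condition $\theta_j-\theta_{j+1}\gtrsim j^{-\alpha-1}$, all moments, and a fourth-order orthogonality condition on the scores. Their lower bound is stated for $\beta>1$. They left open the empirical choice of the cut-off in regimes II and III.

**Johannes and Schenk [11]** obtained the same rates, including for unbounded functionals, in a different model. There, smoothness is measured in a *known* basis, which is tied to $K$ by a two-sided link condition. Their result requires $\alpha+2\beta\ge4$ in our parametrization, and moments of order 48.

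For Gaussian data in that model, they also gave an adaptive estimator [12]. Its risk bounds in the three regimes are $(\log n)/n$, $(\log n)^2/n$ and $((\log n)/n)^{\rho(\beta)}$.

**Other work.** Tuo and Zou [15] treat linear functionals of kernel ridge regression in Sobolev spaces. For global losses, rates without eigengaps are known [3]; see also [10] and, for discretely observed curves, [16]. These results do not give $\tau_n$ in the present model.

To my knowledge, [5] remains the best upper bound for the present problem, in which the basis defining smoothness is unknown.

## 2. New results

Let
$$\hat K=\frac1n\sum_i(X_i-\bar X)\otimes(X_i-\bar X),\qquad \hat g=\frac1n\sum_i(X_i-\bar X)Y_i,$$
and let $(\hat\theta_j,\hat\phi_j)$ be the eigenpairs of $\hat K$. We use the eigenvalue-threshold form of principal component regression from [5, Section 3], rather than a fixed number of components:
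$$\hat b_\lambda=\sum_{\hat\theta_j\ge\lambda}\hat\theta_j^{-1}\langle\hat g,\hat\phi_j\rangle\hat\phi_j,\qquad \hat T_\lambda=\ell(\hat b_\lambda).$$
Put
$$m_n=n^{1/(\alpha+2\beta-1)},\qquad\lambda_n=m_n^{-\alpha},\qquad V_n^*=\sum_{j\le m_n}x_j^2/\theta_j.$$
Since $\beta>1/2$, we have $n\lambda_n\to\infty$.

All asymptotic upper bounds below are uniform over designs in $\mathcal D$, slopes in $\mathcal B_\beta$, intercepts, and error laws satisfying (1). Constants may depend on $\alpha,\beta,\gamma,C_0,R,M,\sigma$.

For $\mathcal S\subset\mathcal D$ and $N(0,\sigma^2)$ errors independent of $X$, define
$$\mathcal R_n(\mathcal S)=\inf_{\tilde T}\ \sup_{\mathcal S}\ \sup_{a\in\mathbb R,\,b\in\mathcal B_\beta}E(\tilde T-T)^2 .$$
Estimators may use $\ell$. If $\mathcal S$ is a singleton, the design is in effect known.

**Theorem 1 (full range, no gaps).** Under (2),
$$E(\hat T_{\lambda_n}-T)^2\lesssim\tau_n .$$
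For every nondegenerate design $d$, we have $\mathcal R_n(\{d\})\gtrsim\tau_n$.

**Theorem 2 (exact risk).**

(a) In regimes I and II, uniformly over $d\in\mathcal D$,
$$E(\hat T_{\lambda_n}-T)^2\le\frac{\sigma^2V_n^*}{n}+o(\tau_n),\qquad \mathcal R_n(\{d\})=\frac{\sigma^2V_n^*}{n}+o(\tau_n).$$

(b) In regime III, let $\mathcal S\subset\mathcal D$ be any nonempty set on which $j^\alpha\theta_j\to A$ and $j^\gamma|x_j|\to B>0$ uniformly. Then
$$\mathcal R_n(\mathcal S)/\tau_n\to c_*\in(0,\infty),$$
where $c_*$ depends only on $\alpha,\beta,\gamma,A,B,R,\sigma$. In particular, the constant is the same whether the design is known or unknown.

Thus the constant in regime I is $\sigma^2\sum_jx_j^2/\theta_j$. In regime II it is $\sigma^2c/(\alpha+2\beta-1)$ when $jx_j^2/\theta_j\to c$. We identify $c_*$ as a limit of finite-dimensional Gaussian minimax risks, not in closed form.

**Theorem 3 (adaptation).**

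(a) There is one estimator $T^*$, depending only on the data, $\ell$ and $\sigma$, such that for all parameters satisfying (2),
$$E(T^*-T)^2\le\begin{cases}n^{-1}\big(\sigma^2\sum_jx_j^2/\theta_j+o(1)\big)&\text{in regime I},\\ C(\log n)/n&\text{in regime II},\\ C((\log n)/n)^{\rho(\beta)}&\text{in regime III}.\end{cases}$$

(b) In regime III, fix a nondegenerate design and independent $N(0,\sigma^2)$ errors. Suppose an estimator has risk $O(n^{-\rho(\beta)-\delta})$ at $(a,b)=(0,0)$ for some $\delta>0$. Then its maximal risk over $\mathcal B_\beta$ is $\gtrsim((\log n)/n)^{\rho(\beta)}$.

In regime III, $\rho$ is strictly increasing. So (b) applies to every estimator that attains the bound in (a) for some $\beta'>\beta$, and the logarithm is unavoidable. Under Cai and Hall's error assumptions, $\sigma$ need not be known (Section 7).

### The main tool

The three theorems rest on a nonasymptotic inequality that holds for every spectrum. Let $P_\lambda$ and $\hat P_\lambda$ be the spectral projections of $K$ and $\hat K$ for $[\lambda,\infty)$. Define
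$$D_\lambda=\ell(\hat P_\lambda b)-\ell(P_\lambda b),\qquad U_\lambda=\sum_j\frac{\theta_jx_j^2}{(\theta_j\vee\lambda)^2},$$
$$V_\lambda=\sum_{\theta_j\ge\lambda}\frac{x_j^2}{\theta_j},\qquad \hat V_\lambda=\sum_{\hat\theta_j\ge\lambda}\frac{\ell(\hat\phi_j)^2}{\hat\theta_j}.$$
Write $\|\xi\|_2=(E\|\xi\|^2)^{1/2}$ for scalar or $H$-valued random variables.

**Theorem 4.** Assume (M), with no decay assumptions. Let $b\in H$, $\lambda>0$ and $0<\eta\le1/2$. Put $W=\{j:|\theta_j-\lambda|<\eta\lambda\}$, $x_W=\sum_{j\in W}x_j\phi_j$, $b_W=\sum_{j\in W}b_j\phi_j$, and $w=\|x_W\|\|b_W\|$. Then
$$\big\|(|D_\lambda|-w)_+\big\|_2\le\frac{15}{\eta}\|b\|\sqrt{\frac{MU_\lambda}{n}}, \tag{3}$$
$$\big\|\hat V_\lambda^{1/2}-V_\lambda^{1/2}\big\|_2\le\frac{2\|x_W\|}{\sqrt\lambda}+\frac{15}{\eta}\sqrt{\frac{MU_\lambda}{n\lambda}}. \tag{4}$$

The proof never compares an individual $\hat\phi_j$ with $\phi_j$. It applies $\hat K-K$ only to deterministic vectors, which is why (M) suffices.

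## 3. Proof of Theorem 4

Put $\Delta=\hat K-K$.

**Lemma 5.** For deterministic $u\in H$, $\ \|\Delta u\|_2\le3\sqrt{M/n}\,\|K^{1/2}u\|$.

*Proof.* Summing (M) over the basis gives $(\operatorname{tr}K)^2\le E\|Z\|^4\le M\operatorname{tr}K$. Hence $\operatorname{tr}K\le M$.

Write $\hat K=\tilde K-\bar Z\otimes\bar Z$, where $\tilde K=n^{-1}\sum_iZ_i\otimes Z_i$. Independence and (M) give $E\|(\tilde K-K)u\|^2\le M\langle u,Ku\rangle/n$. Also,
$$E\|\bar Z\|^2\langle\bar Z,u\rangle^2=\frac{nE\|Z\|^2\langle Z,u\rangle^2+n(n-1)\big(\langle u,Ku\rangle\operatorname{tr}K+2\|Ku\|^2\big)}{n^4}\le\frac{3M\langle u,Ku\rangle}{n^2}.$$
The claim follows because $1+\sqrt{3/n}\le3$. ∎

Drop the subscript $\lambda$ from the projections, and set
$$\hat Q=I-\hat P,\qquad \hat G=\sum_{\hat\theta_j\ge\lambda}\hat\theta_j^{-1}\hat\phi_j\otimes\hat\phi_j,\qquad \hat F=\hat Q+\lambda\hat G.$$
Then $\|\hat K\hat Q\|\le\lambda$, $\|\hat G\|\le1/\lambda$ and $\|\hat F\|\le1$.

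For $v\in H$, write $v=v_++v_W+v_-$. Here $v_+$ contains the coordinates with $\theta_j\ge(1+\eta)\lambda$, and $v_-$ those with $\theta_j\le(1-\eta)\lambda$. Define
$$|v|_\lambda^2=\sum_j\frac{\theta_jv_j^2}{(\theta_j\vee\lambda)^2},\qquad 
\Xi(v)=\sum_{k\ge0}\Big(\lambda^k\|\Delta K^{-k-1}v_+\|+\lambda^{-k-1}\|\Delta K^kv_-\|\Big).$$

**Lemma 6.** For deterministic $v\in H$ and every $y\in H$,
$$|\langle(\hat P-P)(v-v_W),y\rangle|\le\Xi(v)\|\hat Fy\|,\qquad \|\Xi(v)\|_2\le\frac6\eta\sqrt{\frac Mn}\,|v|_\lambda .$$

*Proof.* We use the classical series solution of a Sylvester equation [2, Section VII.2]. From $K=\hat K-\Delta$ we obtain
$$\hat Qv_+=\hat K\hat QK^{-1}v_+-\hat Q\Delta K^{-1}v_+,\qquad \hat Pv_-=\hat G\Delta v_-+\hat G\hat PKv_- .$$
Iterating gives
$$\hat Qv_+=-\sum_{k\ge0}\hat K^k\hat Q\Delta K^{-k-1}v_+,\qquad \hat Pv_-=\sum_{k\ge0}\hat G^{k+1}\Delta K^kv_- .$$
Indeed, the remainders after $r$ steps have norms at most $(1+\eta)^{-r}\|v\|$ and $(1-\eta)^r\|v\|$, for every sample.

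Now $(\hat P-P)(v-v_W)=\hat Pv_--\hat Qv_+$. The first claim therefore follows from
$$\|\hat K^k\hat Qy\|\le\lambda^k\|\hat Fy\|,\qquad\|\hat G^{k+1}y\|\le\lambda^{-k-1}\|\hat Fy\|.$$
By Lemma 5 and Minkowski's inequality,
$$\|\Xi(v)\|_2\le3\sqrt{M/n}\sum_{k\ge0}\Big((1+\eta)^{-k}|v_+|_\lambda+(1-\eta)^k|v_-|_\lambda\Big).$$
The sum is at most $\eta^{-1}(\tfrac32|v_+|_\lambda+|v_-|_\lambda)\le2\eta^{-1}|v|_\lambda$. ∎

*Proof of (3).* First suppose $\ell=\langle x,\cdot\rangle$, so that $U_\lambda=|x|_\lambda^2$. Decompose
$$D_\lambda=\langle(\hat P-P)(x-x_W),b\rangle+\langle x_W,(\hat P-P)(b-b_W)\rangle+\langle x_W,(\hat P-P)b_W\rangle.$$
Since $\|\hat P-P\|\le1$, Lemma 6 gives
$$|D_\lambda|\le\Xi(x)\|\hat Fb\|+\|x_W\|\,\Xi(b)+w.$$
Moreover $\|x_W\|^2\le2\lambda U_\lambda$. Hence, for every $\delta\ge0$,
$$\Big\|(|D_\lambda|-w)_+\mathbf 1\{\|\hat Fb\|\le\delta\}\Big\|_2\le\frac6\eta\big(\delta+\sqrt{2\lambda}\,|b|_\lambda\big)\sqrt{\frac{MU_\lambda}n}. \tag{5}$$
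Taking $\delta=\|b\|$ and using $\lambda|b|_\lambda^2\le\|b\|^2$ proves (3).

*Proof of (4).* Again let $\ell=\langle x,\cdot\rangle$, and put $u=K^{-1}x_+$. We have $\hat V_\lambda^{1/2}=\|\hat G^{1/2}x\|$ and
$$\hat G^{1/2}x=\hat K^{1/2}u-\hat K^{1/2}\hat Qu-\hat G^{1/2}\Delta u+\hat G^{1/2}x_W+\hat G^{1/2}x_- .$$
By Lemma 6, the last four terms have norms at most
$$\lambda^{1/2}\Xi(u),\qquad\lambda^{-1/2}\|\Delta u\|,\qquad\lambda^{-1/2}\|x_W\|,\qquad\lambda^{-1/2}\Xi(x_-).$$
For the first term, if $u\ne0$,
$$\big|\|\hat K^{1/2}u\|-\|K^{1/2}u\|\big|\le\frac{|\langle u,\Delta u\rangle|}{\|K^{1/2}u\|}\le\lambda^{-1/2}\|\Delta u\|.$$
Also $\big|\|K^{1/2}u\|-V_\lambda^{1/2}\big|\le\lambda^{-1/2}\|x_W\|$.

Apply Lemmas 5 and 6, noting that $\|K^{1/2}u\|^2\le U_\lambda$ and $|u|_\lambda^2\le U_\lambda/\lambda^2$. The random terms contribute at most $(6+12/\eta)\sqrt{MU_\lambda/(n\lambda)}$. This proves (4).

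*Unbounded functionals.* Apply the above to $\ell_J=\langle\sum_{j\le J}x_j\phi_j,\cdot\rangle$. Each $\hat\phi_j$ with $\hat\theta_j>0$ is a linear combination of the $Z_i$, and $\ell_J(Z_i)\to\ell(Z_i)$ in probability. So the corresponding $D_\lambda$ and $\hat V_\lambda$ converge in probability as $J\to\infty$. Fatou's lemma gives (3), (4) and (5) for $\ell$. ∎

## 4. Proof of Theorem 1

### Upper bound

Let $\mathbf X=(X_1,\dots,X_n)$. Since $\hat g=\hat Kb+n^{-1}\sum_i(X_i-\bar X)\varepsilon_i$, we can write
$$\hat T_\lambda=\ell(\hat P_\lambda b)+\nu_\lambda,\qquad E(\nu_\lambda\mid\mathbf X)=0,\qquad E(\nu_\lambda^2\mid\mathbf X)\le\sigma^2\hat V_\lambda/n. \tag{6}$$

For $\lambda\le1/2$, put $m=\lambda^{-1/\alpha}$. Let $\psi(m)$ equal $1$, $\log m$ or $m^{\alpha+1-2\gamma}$ in regimes I, II or III respectively.

The inequality $\theta_j<3\lambda/2$ forces $j\gtrsim m$, and $\theta_j>\lambda/2$ forces $j\lesssim m$. Summing powers and using (2), we get
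$$\sum_{\theta_j<3\lambda/2}b_j^2\lesssim m^{1-2\beta},\qquad\|x_W\|^2\lesssim m^{1-2\gamma},\qquad w+\sum_{\theta_j<\lambda}|x_jb_j|\lesssim m^{1-\beta-\gamma}, \tag{7}$$
and $V_\lambda\le U_\lambda\lesssim\psi(m)$.

Note that $\ell(\hat P_\lambda b)-T=D_\lambda-\sum_{\theta_j<\lambda}x_jb_j$. For $1/n\le\lambda\le1/2$, Theorem 4 with $\eta=1/2$ therefore gives
$$E\big(\ell(\hat P_\lambda b)-T\big)^2\lesssim m^{2-2\beta-2\gamma}+\frac{\psi(m)}n,\qquad E\hat V_\lambda\lesssim\psi(m). \tag{8}$$
Finally, $\psi(m_n)/n\asymp\tau_n$ and
$$m_n^{2-2\beta-2\gamma}=m_n^{\alpha+1-2\gamma}/n\lesssim\tau_n. \tag{9}$$
The upper bound follows from (6), (8) and (9).

### Lower bound

In all lower bounds we take $a=-\langle b,EX\rangle$, so that $Y=\langle b,Z\rangle+\varepsilon$. We use a one-dimensional subfamily, as in [6], and the van Trees inequality [8]. In a regular model with constant Fisher information $\mathcal I$, that inequality bounds the minimax quadratic risk over $|h|\le h_0$ from below by $(\mathcal I+\pi^2/h_0^2)^{-1}$.

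Suppose $V=V_n^*>0$, and consider
$$b=\frac hV\sum_{j\le m_n}\frac{x_j}{\theta_j}\phi_j,\qquad |h|\le h_0=\frac{RV}{C_0^2\max(1,m_n^{\alpha+\beta-\gamma})}.$$
These slopes lie in $\mathcal B_\beta$, and satisfy $T=h$ and $\mathcal I=n/(\sigma^2V)$. With $\omega_n=\max(n^{-1},m_n^{\alpha+1-2\gamma})$, we obtain
$$\mathcal R_n(\{d\})\ge\frac{\sigma^2}{n}\,\frac{V^2}{V+C\omega_n}\ge\frac{\sigma^2}n(V-C\omega_n). \tag{10}$$
This holds trivially if $V=0$. For a nondegenerate design, $V\asymp n\tau_n\gtrsim\omega_n$, so the first inequality in (10) completes the proof. ∎

## 5. Proof of Theorem 2

**Lemma 7.** If $\lambda=\lambda(n)\to0$, then, uniformly, $\lambda|b|_\lambda^2\to0$ and $P(\|\hat Fb\|>\delta)=O(n^{-2})$ for each fixed $\delta>0$.

*Proof.* By dominated convergence,
$$\lambda|b|_\lambda^2\le R^2\sum_jj^{-2\beta}\min(1,C_0\lambda j^\alpha)\to0.$$
Likewise, $u=(K+s)^{-1}b$ satisfies $s\|u\|\to0$ uniformly as $s\to0$. Fix $s>0$ such that $6\|b\|s\|u\|\le\delta^2/2$ throughout the class.

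Split the sample into two parts, each of size at least $n/3$. Let $\hat K_1,\hat K_2$ be their sample covariances. A sum of squares is smallest about its own mean, so $\hat K\succeq\hat K_r/3$ for $r=1,2$. When $\lambda\le s$ we have $\hat F^2\preceq2s(\hat K+s)^{-1}$. Therefore
$$\|\hat Fb\|^2\le6s\langle b,(\hat K_r+s)^{-1}b\rangle\le6\|b\|\big(s\|u\|+\|(\hat K_r-K)u\|\big).$$
The last step uses $b=(\hat K_r+s)u-(\hat K_r-K)u$.

Thus $\|\hat Fb\|>\delta$ forces $6\|b\|\|(\hat K_r-K)u\|>\delta^2/2$ for both $r$. These two events are independent, and each has probability $O(1/n)$ by Lemma 5. ∎

### Part (a)

The lower bound is (10), because $\omega_n/n=o(\tau_n)$ in regimes I and II.

For the upper bound take $\lambda=\lambda_n$. In regime I we also allow $\lambda=\lambda^\circ:=(\log n)/n$, for later use. In either case $n\lambda\to\infty$, and $m=\lambda^{-1/\alpha}\ge m_n$ for large $n$.

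Here $\gamma>1$, so $x=\sum_jx_j\phi_j\in H$ and $|D_\lambda|\le\|x\|\|b\|$. Take $\eta=1/2$. For each fixed $\delta>0$, (5) and Lemma 7 give
$$\|D_\lambda\|_2\le w+C(\delta+o(1))\tau_n^{1/2}+O(n^{-1}).$$
By (7) and (9), both $w$ and $\sum_{\theta_j<\lambda}|x_jb_j|$ are $o(\tau_n^{1/2})$. Since $\delta$ is arbitrary, $E(\ell(\hat P_\lambda b)-T)^2=o(\tau_n)$.

Next, (4) and (7) give
$$E\big(\hat V_\lambda^{1/2}-V_\lambda^{1/2}\big)^2\lesssim m^{\alpha+1-2\gamma}+\frac{\psi(m)}{n\lambda}=o(n\tau_n).$$
In regime I, both $V_\lambda$ and $V_n^*$ converge uniformly to $\sum_jx_j^2/\theta_j$. In regime II they differ by $O(1)$, since their index sets differ only for $j\asymp m_n$. Hence $E\hat V_\lambda=V_n^*+o(n\tau_n)$, and (6) finishes the proof. ∎

### Part (b)

We reduce the problem to finitely many bounded normal means, by a rescaling in the spirit of [7]. Write $m=m_n$ and
$$\tau=\tau_n=m^{2-2\beta-2\gamma}=m^{\alpha+1-2\gamma}/n.$$
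Fix a grid $\Pi$ given by $0<t_0<\dots<t_L$, and let $q=\max_lt_l/t_{l-1}$. For $1\le l\le L$ put
$$d_l=RB\int_{t_{l-1}}^{t_l}t^{-\beta-\gamma}\,dt,\qquad v_l=\frac{\sigma^2B^2}{A}\int_{t_{l-1}}^{t_l}t^{\alpha-2\gamma}\,dt.$$
Let $r(\Pi)>0$ be the minimax quadratic risk for estimating $\sum_lh_l$ from independent $N(h_l,v_l)$ observations, subject to $|h_l|\le d_l$.

By Wald's minimax theorem for compact parameter sets, this problem has a least favourable prior whose posterior mean $f$ is minimax. The function $f$ is bounded. It is also Lipschitz, because its partial derivatives are posterior covariances divided by $v_l$.

We shall prove, with $C$ and $p$ independent of $\Pi$, that
$$\limsup_n\sqrt{\mathcal R_n(\mathcal S)/\tau}\le\sqrt{r(\Pi)}+C\big(t_0^{(\alpha+1-2\gamma)/2}+t_L^{1-\beta-\gamma}\big), \tag{11}$$
$$\liminf_n\mathcal R_n(\mathcal S)/\tau\ge q^{-p}\,r(\Pi). \tag{12}$$
Let $t_0\to0$, $t_L\to\infty$ and $q\to1$. Then (11) and (12) show that $r(\Pi)$ and $\mathcal R_n(\mathcal S)/\tau$ have a common limit $c_*\in(0,\infty)$. This proves (b).

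Below, $\mu_l=A(mt_l)^{-\alpha}$ and $J_l=\{j:\mu_l\le\theta_j<\mu_{l-1}\}$. All limits in $n$ are uniform over $\mathcal S$ and $\mathcal B_\beta$.

*Proof of (11).* At $\lambda=\mu_l$, the window $W$ contains at most $(C_\Pi\eta+o(1))m$ indices, all of order $m$. Hence
$$w\le(C_\Pi\eta+o(1))\tau^{1/2},\qquad\|x_W\|^2/\mu_l\le(C_\Pi\eta+o(1))n\tau.$$
Apply (4), (5) and Lemma 7, letting first $n\to\infty$ and then $\eta\to0$. This gives
$$D_{\mu_l}=o_P(\tau^{1/2}),\qquad\hat V_{\mu_l}-V_{\mu_l}=o_P(n\tau). \tag{13}$$

Put
$$S_l=\tau^{-1/2}(\hat T_{\mu_l}-\hat T_{\mu_{l-1}}),\qquad h_l=\tau^{-1/2}\sum_{j\in J_l}x_jb_j.$$
Riemann summation gives $|h_l|\le d_l+o(1)$.

Given $\mathbf X$, the variables $n^{-1}\sum_i\langle X_i-\bar X,\hat\phi_j\rangle\varepsilon_i$ are independent $N(0,\sigma^2\hat\theta_j/n)$. So the $S_l$ are conditionally independent and Gaussian. By (13), their conditional means are $h_l+o_P(1)$ and their conditional variances are $v_l+o_P(1)$. Since $f$ is bounded and Lipschitz,
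$$E\Big(f(S)-\sum_lh_l\Big)^2\le r(\Pi)+o(1).$$

We use $\hat T_{\mu_0}+\tau^{1/2}f(S)$ to estimate
$$T=\ell(P_{\mu_0}b)+\tau^{1/2}\sum_lh_l+\sum_{\theta_j<\mu_L}x_jb_j.$$
By (7), the last sum is at most $Ct_L^{1-\beta-\gamma}\tau^{1/2}$ in absolute value.

It remains to bound $\hat T_{\mu_0}-\ell(P_{\mu_0}b)=D_{\mu_0}+\nu_{\mu_0}$. With $\eta=1/2$, write
$$|D_{\mu_0}|=\min(|D_{\mu_0}|,w)+(|D_{\mu_0}|-w)_+ .$$
The first term is $o(\tau^{1/2})$ in $L^2$, by (13) and $w\le C_\Pi\tau^{1/2}$. By (3), (6) and (8), the second term and $\nu_{\mu_0}$ have $L^2$ norms at most $Ct_0^{(\alpha+1-2\gamma)/2}\tau^{1/2}$. This proves (11).

*Proof of (12).* Fix a design in $\mathcal S$. Consider
$$b=\sum_lh_lu_l,\qquad u_l=\frac R{d_l}\sum_{j\in J_l}\operatorname{sign}(x_j)j^{-\beta}\phi_j,\qquad|h_l|\le d_l.$$
Then $b\in\mathcal B_\beta$ and $T=\tau^{1/2}(\sum_lh_l+o(1))$.

Given $\mathbf X$, this is a Gaussian linear model with information matrix
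$$\mathcal I_{lk}=\sigma^{-2}\sum_i\langle Z_i,u_l\rangle\langle Z_i,u_k\rangle.$$
Its expectation is diagonal, and $E\mathcal I_{ll}\to\iota_l$, where
$$\iota_lv_l=\frac{\int t^{-\alpha-2\beta}dt\ \int t^{\alpha-2\gamma}dt}{\big(\int t^{-\beta-\gamma}dt\big)^2}.$$
The integrals are over $[t_{l-1},t_l]$. Comparing each integrand with its value at $t_{l-1}$ gives $\iota_lv_l<q^p$ for some $p=p(\alpha,\beta,\gamma)>0$. By (M),
$$\operatorname{Var}\mathcal I_{lk}\le\sigma^{-4}nM\|u_l\|^2\langle u_k,Ku_k\rangle=O\big(1/(n\mu_L)\big)\to0.$$
So, with probability tending to one, $\mathcal I\preceq\Sigma^{-1}$, where $\Sigma=q^{-p}\operatorname{diag}(v_l)$.

On that event, the sufficient statistic, which has law $N(\mathcal Ih,\mathcal I)$, can be simulated from an $N(h,\Sigma)$ observation. To do so, multiply the observation by $\mathcal I$ and add independent $N(0,\mathcal I-\mathcal I\Sigma\mathcal I)$ noise.

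Now give $h$ the least favourable prior for $r(\Pi)$, scaled by $q^{-p/2}$. On the same event, the conditional Bayes risk for $\sum_lh_l$ is at least $q^{-p}r(\Pi)$. Averaging over $\mathbf X$ proves (12). ∎

## 6. Proof of Theorem 3

### The estimator

We combine an interval form of Lepski's method [9, 13] with medians over blocks [14]. We then add a switch based on the empirical variance.

Let $k$ be the least odd integer with $k\ge13\log n$. Form $k$ disjoint blocks of size $N=\lfloor n/k\rfloor$. A superscript $r$ denotes a quantity computed from block $r$. For $\lambda\in\Lambda=\{2^{-i}:0\le i\le\log_2n\}$, set
$$L_\lambda^r=\hat T_\lambda^r-11\sigma\sqrt{\hat V_\lambda^r/N},\qquad H_\lambda^r=\hat T_\lambda^r+11\sigma\sqrt{\hat V_\lambda^r/N},$$
$$I_\lambda=[\operatorname{med}_rL_\lambda^r,\ \operatorname{med}_rH_\lambda^r].$$
Start at $0$ and project successively onto the intervals $I_\lambda$, in decreasing order of $\lambda$. Then project onto $[-n,n]$, and call the result $\hat t$. With $\lambda^\circ=(\log n)/n$, define
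$$T^*=\begin{cases}\hat T_{\lambda^\circ},&\text{if }\hat V_{\lambda^\circ}\le(\log n)^3,\\ \hat t,&\text{otherwise.}\end{cases}$$

### Part (a)

**Step 1: comparing thresholds.** Put $\Gamma_\lambda=\lambda^{1/2}\|(I-\hat P_\lambda)b\|$. For $\lambda\le\lambda'$, the Cauchy–Schwarz inequality gives
$$\big|\ell(\hat P_\lambda b)-\ell(\hat P_{\lambda'}b)\big|=\Big|\sum_{\lambda\le\hat\theta_j<\lambda'}\ell(\hat\phi_j)\langle b,\hat\phi_j\rangle\Big|\le\hat V_\lambda^{1/2}\,\Gamma_{\lambda'}. \tag{14}$$
Lemma 6 with $\eta=1/2$ gives $\|\hat Qb\|\le\|b-b_+\|+\Xi(b_+)$. By (7) and Lemma 7, whenever $\lambda\to0$,
$$E\Gamma_\lambda^2\le C\lambda^{(\alpha+2\beta-1)/\alpha}+o(1/n). \tag{15}$$

**Step 2: the risk of $\hat t$.** Choose $\lambda_*\in\Lambda\cap(c\lambda_N/2,c\lambda_N]$, where $c>0$ is a small constant. By (15), applied with sample size $N$, we can arrange that $E(\Gamma^r_{\lambda_*})^2\le\sigma^2/(100N)$ for large $n$.

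Let $s=C\tau_N^{1/2}$ with $C$ large, and fix $\lambda\in\Lambda$ with $\lambda\le\lambda_*$. By Markov's inequality, (6) and (8), each of the following four events has probability at least $0.99$:
$$\Gamma^r_{\lambda_*}\le\frac\sigma{\sqrt N},\qquad|\nu^r_\lambda|\le10\sigma\sqrt{\hat V^r_\lambda/N},$$
$$|\ell(\hat P^r_{\lambda_*}b)-T|\le s,\qquad H^r_{\lambda_*}-L^r_{\lambda_*}\le s.$$
On their intersection, (14) yields $L_\lambda^r\le T+s$ and $H_\lambda^r\ge T-s$. If $\lambda=\lambda_*$, both endpoints also lie in $J=[T-2s,T+2s]$.

By Hoeffding's inequality, this intersection occurs in a majority of blocks, except with probability at most $e^{-0.32k}\le n^{-4}$. The medians then satisfy the same inequalities. Take a union bound over $\lambda$. With probability $1-O(n^{-4}\log n)$, we have $I_{\lambda_*}\subset J$, and every later interval meets $J$.

Projecting a point of $J$ onto an interval that meets $J$ leaves it in $J$. Hence $\hat t\in J$ on this event. For large $n$ we always have $|\hat t-T|\le2n$. Therefore, for every event $\mathcal E$,
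$$E\big[(\hat t-T)^2\mathbf 1_{\mathcal E}\big]\lesssim\tau_NP(\mathcal E)+n^{-2}\log n. \tag{16}$$

**Step 3: the switch.** Let $\mathcal E=\{\hat V_{\lambda^\circ}>(\log n)^3\}$. Note that $\lambda^\circ\le\lambda_n$ for large $n$.

In regimes I and II, (8) gives $P(\mathcal E)\lesssim(\log n)^{-2}$. Also $\tau_N\lesssim\tau_n\log n$. By (16),
$$E(T^*-T)^2\le E(\hat T_{\lambda^\circ}-T)^2+o(\tau_n).$$
In regime I, the required bound for $\hat T_{\lambda^\circ}$ was obtained in the proof of Theorem 2(a). In regime II, it follows from (6), (8) and (9).

In regime III, (16) is $O(\tau_N)=O(((\log n)/n)^{\rho(\beta)})$. On $\mathcal E^c$, which depends only on $\mathbf X$, apply (6), (8), and (14) with $\lambda'=\lambda_n$. This gives
$$E\big[(\hat T_{\lambda^\circ}-T)^2\mathbf 1_{\mathcal E^c}\big]\lesssim(\log n)^3\big(n^{-1}+E\Gamma_{\lambda_n}^2\big)+\tau_n\lesssim\tau_n.$$
The last step uses (15) and $\rho(\beta)<1$. ∎

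### Part (b)

We follow the two-point method of [4, 13]. Write $\rho=\rho(\beta)$, let $m=(n/\log n)^{1/(\alpha+2\beta-1)}$, and take
$$b^{(1)}=c\sum_{m<j\le2m}\operatorname{sign}(x_j)j^{-\beta}\phi_j,\qquad 0<c\le R.$$
Then $T_1=\ell(b^{(1)})$ satisfies $T_1^2\asymp c^2((\log n)/n)^\rho$. Let $\mathbb P_0$ and $\mathbb P_1$ be the sample laws under $b=0$ and $b=b^{(1)}$. Their Kullback–Leibler divergence is
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)=\frac{n\langle b^{(1)},Kb^{(1)}\rangle}{2\sigma^2}\le Cc^2\log n.$$

For the given estimator $\tilde T$, let $\mathcal A=\{\tilde T>T_1/2\}$. The hypothesis and Markov's inequality give $\mathbb P_0(\mathcal A)\le n^{-\delta}$ for large $n$. By data processing,
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\ge\mathbb P_1(\mathcal A)\,\delta\log n-\log2.$$
For small $c$ and large $n$, this forces $\mathbb P_1(\mathcal A)\le1/2$. The risk at $b^{(1)}$ is then at least $T_1^2/8$. ∎

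## 7. Complements

**The intercept.** To estimate $a+\langle b,x\rangle$, use $\bar Y+\langle\hat b_\lambda,x-\bar X\rangle$. Its error is
$$\langle\hat b_\lambda-b,x-EX\rangle+\bar\varepsilon-\langle\hat b_\lambda-b,\bar Z\rangle.$$
Conditioning on $\mathbf X$ shows that the last term has second moment at most $(\|b\|^2+\sigma^2/(n\lambda))\operatorname{tr}K/n$. So Theorem 1, applied to $x-EX$, gives the rate $\tau_n$ for the full conditional mean.

**Unknown $\sigma$.** Suppose, as in [5], that $\varepsilon$ is independent of $X$ and has a fixed law with variance $\sigma^2$. In block $r$, replace $\sigma$ by one plus the sample standard deviation of the responses.

By (M), $E\langle b,Z\rangle^4$ is uniformly bounded. By the law of large numbers, the replacement therefore lies in $[\sigma,C]$ with probability tending to one, uniformly. Add this as a fifth event in Step 2. The proof is otherwise unchanged, and the estimator is fully data-driven.

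**Condition (M) cannot be replaced by a fixed moment of $\|X\|$.** In regime III, take $\theta_j=j^{-\alpha}$, $x_j=j^{-\gamma}$ and probabilities $p_j\propto j^{-\alpha-2\beta-1}$. Let $X=\pm(\theta_j/p_j)^{1/2}\phi_j$ with probability $p_j/2$ each. Then $E\|X\|^q<\infty$ for $q<2(\alpha+2\beta)/(2\beta+1)$, which covers any prescribed $q$ when $\alpha$ is large.

Let $m=Cn^{1/(\alpha+2\beta)}$ with $C$ large. With probability at least $1/2$, no direction $j>m$ is sampled. On that event the slopes $0$ and $R\sum_{m<j\le2m}j^{-\beta}\phi_j$ produce identical data. The minimax risk is therefore $\gtrsim n^{-2(\beta+\gamma-1)/(\alpha+2\beta)}$, which is of larger order than $\tau_n$.
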